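\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ham}{{\mathcal H}}
\newcommand{\veps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bfe}{\boldsymbol\eta}
\newcommand{\tU}{\widetilde U}
\newcommand{\tY}{\widetilde Y}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

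\title{The classical limit of non-Hermitian wavepacket dynamics\\ at arbitrary times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the semiclassical limit of Hagedorn wavepackets under non-quadratic Hamiltonians with an imaginary part of order one, at arbitrarily large fixed times. The Hamiltonian is a real quadratic polynomial plus a complex entire symbol. For an open dense set of real driving forces we prove that the evolved state is, up to a relative error $O(\sqrt\veps)$, a single Gaussian carried by one complex classical trajectory. For kicked systems the same holds without driving, for almost every initial centre. Nothing is assumed about the complex flow. We deduce the existence of tunnelling rates, and show by an example that the driving cannot be omitted in general.
\end{abstract}

\section{Introduction}

Gain and loss make the correspondence between quantum and classical motion fragile. A non-unitary propagator can amplify an exponentially small tail of a wavefunction until it outweighs the bulk. An approximation that is accurate to every power of the semiclassical parameter may then say nothing about the normalised state. This paper is about the initial value problem
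\begin{equation}\label{eq:ivp}
\ui\veps\partial_t\psi(t)=\Op[\ham_t]\psi(t)\ ,\qquad \psi(0)=D(w)\varphi_0(Z_0)\ ,
\end{equation}
in the limit $\veps\to0$ at a fixed time $T>0$. The initial state is a Gaussian with Lagrangian frame $Z_0\in\C^{2n\times n}$, translated to the point $w\in\R^{2n}$. The Hamiltonian is
\[
\ham_t=\ham^0_t+W_t\ ,
\]
where $\ham^0_t$ is a real polynomial of degree at most two, and $W_t$ is the Fourier transform of a complex measure with all exponential moments. Schr\"odinger operators with complex trigonometric or Gaussian potentials are of this form. Neither $T$ nor $\Im W_t$ is assumed to be small, and $\Im W_t$ may change sign.

For real Hamiltonians the answer is classical: the state remains a Gaussian that follows the trajectory through $w$ \cite{Hep74,Hag98,CR12}. Complex quadratic Hamiltonians can be solved exactly \cite{Hor95,GS12}. Lasser, Schubert and Troppmann \cite{LST18} obtained the evolution of all Hagedorn wavepackets in that case, and proposed it as a guide to more general semiclassical systems. Beyond the quadratic case there are formal equations of motion \cite{GS11,HRMG23} and rigorous results of a local or perturbative nature. The latter treat the complexified flow for short times \cite{BLU13}, wavepackets near points where the damping vanishes \cite{Arn20}, and analytic operators with a small skew-adjoint part \cite{DL25}.

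At large times the physics literature sums over complex trajectories \cite{HHL88,SI95,Shu26}, and this meets two obstacles. There are in general infinitely many candidates, and it is not known which of them contribute \cite{WT21}. Moreover, complex trajectories run into singularities in finite time, and they do so in regimes that matter for the quantum evolution \cite{FJP23}. Picard--Lefschetz theory settles the first question for finite dimensional integrals with polynomial phase \cite{Pha83}. It does not apply in this form to continuous time, or even to the kicked rotor, whose phase is transcendental. We know of no earlier theorem that gives a classical limit of \eqref{eq:ivp} at arbitrary times for a general class of non-quadratic complex Hamiltonians.

Let $L_0$ be the range of $Z_0$. We consider complex solutions of Hamilton's equations with the boundary conditions
\[
\dot z_t=\Omega\nabla\ham_t(z_t)\ ,\qquad z_0\in w+L_0\ ,\qquad z_T\in\R^{2n}\ ,
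\]
and write $S_t$ for the linearised flow and $\sigma$ for the action. We call the evolution \emph{classical} if, for one such trajectory, the Lagrangian subspace $S_TL_0$ is positive and
\begin{equation}\label{eq:intro}
\psi(T)=m\,\ue^{\ui\sigma/\veps}\,D(z_T)\left(\varphi_0(S_TZ_0)+O(\sqrt\veps)\right)
\end{equation}
in $L^2(\R^n)$, with a constant $m\ne0$. Definition~\ref{def:classical} adds the corresponding formula for excited states. Thus the normalised state concentrates at $z_T$, and $\veps\log\|\psi(T)\|\to-\Im\sigma$. The profile is the one predicted by the quadratic theory of \cite{LST18}, applied along a complex trajectory. Positivity of $S_tL_0$ at intermediate times is not required.

Our main result, Theorem~\ref{thm:main}, states that for every $\ham$, $T$ and $w$ the evolution generated by
\[
\ham_t(z)+F_t\cdot z
\]
is classical for an open dense set of real forces $F\in L^1$. For a generic force it is classical on an open dense set of times and initial centres. Theorem~\ref{thm:kicked} shows that kicked systems need no force: for any number of kicks, their evolution is classical for almost every $w$. As a consequence, the position density obeys a large deviation principle in both settings. This gives the existence of tunnelling rates also for Hermitian systems such as the quantum standard map.

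The proof does not search for saddle points. We maximise the growth rate of the norm over sequences of small real translations, with a penalty. At a maximiser the rate satisfies a Lipschitz bound from above under \emph{all} perturbations of the symbol. We call such an evolution \emph{calm}. We show that calmness produces a complex trajectory, keeps it bounded, and concentrates the evolution around it. A differential inequality in $\sqrt\veps$ then gives \eqref{eq:intro}. Recovering compactness by a small perturbation is the idea of Ekeland's principle \cite{Eke74} and of Struwe's monotonicity trick \cite{Str88}. We also use commutator estimates in analytic norms as in \cite{BGP99}, the rescaling of Hepp \cite{Hep74}, and weighted supremum norms of the kind used for the Cauchy--Kovalevskaya theorem \cite{Wal85}.

The results have limits. They are not uniform in $T$, they do not identify $m$, and they do not cover unbounded imaginary parts. For an individual Hamiltonian in continuous time, \eqref{eq:intro} can fail on an open set of centres (Proposition~\ref{prop:counter}). Whether the growth rate always exists in that case remains open.

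Section~\ref{sec:symbols} fixes the notation and the class of symbols. Section~\ref{sec:calm} constructs calm evolutions. Section~\ref{sec:time} shows that they are classical and proves the main theorems. Section~\ref{sec:examples} contains the applications and the counterexample. The appendix reduces the problem to the case $\ham^0=0$.

\section{Translations and entire symbols}\label{sec:symbols}

We follow the conventions of \cite{LST18}. Thus $z=(p,q)$, $\hat z=(-\ui\veps\nabla_x,x)$, and
\[
\omega(a,b)=a\cdot\Omega b\ ,\qquad \Omega=\begin{pmatrix}0&-\Id_n\\ \Id_n&0\end{pmatrix},
\]
with $\omega$ complex bilinear. We always write $h=\sqrt\veps$.

\subsection{Translations}

For $z\in\R^{2n}$ let $D(z)=\exp(-\frac{\ui}{\veps}\omega(z,\hat z))$. Let $\cD$ be the Fr\'echet space of those $u\in L^2(\R^n)$ for which $z\mapsto D(z)u$ extends to an entire $L^2$-valued function, with the seminorms $\sup_{|z|\le R}\|D(z)u\|$. On $\cD$ we have, for complex $a$ and $b$,
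\begin{equation}\label{eq:weyl}
D(a)D(b)=\ue^{-\frac{\ui}{2\veps}\omega(a,b)}D(a+b)\ ,\qquad D(-a)\,\hat z\,D(a)=\hat z+a\ .
\end{equation}
For real $a$ and $v$, the operator $D(a)$ is unitary and $D(\ui v)$ is positive and selfadjoint. Hence
\begin{gather}
\|D(a+\ui v)u\|=\ue^{-\frac{1}{2\veps}\omega(a,v)}\|D(\ui v)u\|\ ,\label{eq:real}\\
\|u\|^2\le\|D(\ui v)u\|\,\|D(-\ui v)u\|\ ,\qquad \|D(\ui v)u\|^2\le\|u\|\,\|D(2\ui v)u\|\ .\label{eq:CS}
\end{gather}

\subsection{Wavepackets}

The ladder operators are $A(l)=\frac{\ui}{\sqrt{2\veps}}\omega(l,\hat z)$ and $A^\dagger(l)=-A(\bar l)$. A Lagrangian subspace $L\subset\C^{2n}$ is \emph{positive} if
\[
[A(l),A^\dagger(l)]=\tfrac1{2\ui}\,\omega(\bar l,l)>0\qquad\text{for all } l\in L\setminus\{0\}\ .
\]
If $Z=(P;Q)$ is a frame of such a subspace, then the joint kernel of the operators $A(l)$, $l\in L$, is spanned by
\[
\varphi_0(Z;x)=(\pi\veps)^{-n/4}(\det Q)^{-1/2}\,\ue^{\frac{\ui}{2\veps}x\cdot PQ^{-1}x}\ ,
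\]
see \cite[\S3.1]{LST18}. For a matrix $Z$ with columns $l_j$ we put $A^\dagger_\alpha(Z)=\prod_jA^\dagger(l_j)^{\alpha_j}$.

We fix a frame $Z_0$ with $Z_0^T\Omega Z_0=0$ and $Z_0^*\Omega Z_0=2\ui\,\Id_n$, denote its range by $L_0$, and write
\[
\varphi=\varphi_0(Z_0)\ ,\qquad \varphi_\alpha=\tfrac1{\sqrt{\alpha!}}A^\dagger_\alpha(Z_0)\varphi\ ,\qquad\alpha\in\N_0^n\ .
\]
These functions lie in $\cD$. Since $L_0$ contains no non-zero real vector, $\C^{2n}=\R^{2n}\oplus L_0$. Let $\Pi$ be the real linear projection onto the first summand. From $D(l)\varphi=\varphi$ we get
\begin{equation}\label{eq:L0}
D(\eta+l)\varphi=\ue^{\frac{\ui}{2\veps}\omega(\eta,l)}D(\eta)\varphi\ ,\qquad \eta\in\C^{2n},\ l\in L_0\ .
\end{equation}

States with different values of $\veps$ will be compared after the unitary dilation $x=hy$. Then $\hat z=h\hat y$, and the wavepackets, the ladder operators and
\[
E(\xi):=D(h\xi)=\exp(-\ui\omega(\xi,\hat y))
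\]
do not depend on $h$.

\subsection{Entire symbols}

Let $\cA$ be the space of functions
\[
a(z)=\int_{\R^{2n}}\ue^{-\ui\omega(k,z)}\,d\mu(k)\qquad\text{with}\qquad \|a\|_R:=\int\ue^{R|k|}\,d|\mu|(k)<\infty\quad\text{for all }R\ge0\ .
\]
They are entire, and $\Op[a]=\int D(\veps k)\,d\mu(k)$. Let $\cW$ be the space of families $(W_t)_{0\le t\le T}$ in $\cA$ such that $t\mapsto\mu_t(B)$ is measurable for every Borel set $B$ and all the norms
\[
[W]_R:=\int_0^T\|W_t\|_R\,dt
\]
are finite. These norms define the topology of $\cW$.

The propagator $U^W(t,s)$ of $\Op[W_t]$ is given by its Dyson series. It is invertible, and $\|U^W(t,s)\|\le\ue^{[W]_0/\veps}$. It acts continuously on $\cD$, because
\begin{equation}\label{eq:shift}
D(\eta)U^W(t,s)=U^{W(\cdot-\eta)}(t,s)D(\eta)\ ,\qquad \eta\in\C^{2n}\ .
\end{equation}
We also note that
\begin{equation}\label{eq:shiftnorm}
\|a(\cdot-\eta)-a\|_R\le|\eta|\,\|a\|_{R+2}\qquad\text{if }|\Im\eta|\le1\ .
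\end{equation}

\begin{Def}[Admissible Hamiltonians]
A Hamiltonian $\ham_t=\ham^0_t+W_t$ is \emph{admissible} on $[0,T]$ if $W\in\cW$ and $\ham^0_t$ is a real polynomial of degree at most two with integrable coefficients. Let $\Phi_t$ be the flow of $\ham^0_t$, and put $W^{\rm int}_t=W_t\circ\Phi_t$. We call $\ham$ \emph{kicked} if $[0,T]$ is a finite union of intervals, on each of which all the measures of $W^{\rm int}_t$ are carried by one Lagrangian subspace of $\R^{2n}$.
\end{Def}

Every finite composition of unitary quadratic propagators and of kicks $\exp(-\ui V(\hat q)/\veps)$ or $\exp(-\ui V(\hat p)/\veps)$, with complex $V\in\cA$, is generated by a kicked Hamiltonian.

\subsection{Complex trajectories}

A \emph{trajectory} is a solution $z_t\in\C^{2n}$ of $\dot z_t=\Omega\nabla\ham_t(z_t)$. Its linearised flow is the complex symplectic matrix defined by $\dot S_t=\Omega\nabla^2\ham_t(z_t)S_t$ and $S_0=\Id_{2n}$. With $U$ the propagator of \eqref{eq:ivp}, we define on $\cD$ the \emph{centred propagator}
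\[
\tU(t,s)=\exp\left(-\frac{\ui}{\veps}\int_s^t\left(\tfrac12\omega(\dot z_\tau,z_\tau)-\ham_\tau(z_\tau)\right)d\tau\right)D(-z_t)\,U(t,s)\,D(z_s)\ .
\]
By \eqref{eq:weyl} we have $\partial_tD(z_t)=-\frac{\ui}{\veps}D(z_t)\left(\omega(\dot z_t,\hat z)+\frac12\omega(\dot z_t,z_t)\right)$. Therefore $\ui\partial_t\tU=\Gamma_t\tU$, where
\begin{equation}\label{eq:Gamma}
\Gamma_t=h^{-2}\left(\ham_t(z_t+h\hat y)-\ham_t(z_t)-h\nabla\ham_t(z_t)\cdot\hat y\right).
\end{equation}

\begin{Def}[Classical evolution]\label{def:classical}
The evolution generated by $\ham$ is \emph{classical} at $(T,w)$ if there are a trajectory on $[0,T]$ and a constant $m\ne0$ such that $z_0\in w+L_0$, the point $z_T$ is real, $S_TL_0$ is positive, and
\begin{equation}\label{eq:classical}
\tU(T,0)\varphi_\alpha=\frac{m}{\sqrt{\alpha!}}\,A^\dagger_\alpha(\bar S_TZ_0)\,\varphi_0(S_TZ_0)+O(\sqrt\veps)
\end{equation}
in $L^2(\R^n)$ for every $\alpha\in\N_0^n$.
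\end{Def}

If $z_0\in w+L_0$, then \eqref{eq:L0} gives
\begin{equation}\label{eq:sigma}
\psi(T)=\ue^{\ui\sigma/\veps}D(z_T)\,\tU(T,0)\varphi\ ,\qquad \sigma:=\tfrac12\omega(z_0,w)+\int_0^T\left(\tfrac12\omega(\dot z_t,z_t)-\ham_t(z_t)\right)dt\ .
\end{equation}
So the case $\alpha=0$ of \eqref{eq:classical} is \eqref{eq:intro}. For general $\alpha$, the leading term in \eqref{eq:classical} is the one expanded by the polynomial recursion of \cite{LST18}.

Appendix~\ref{app:int} shows that the evolution generated by $\ham$ is classical if and only if the one generated by $W^{\rm int}$ is. \emph{Until Section~\ref{sec:main} we therefore assume $\ham^0=0$.}

\section{Calm evolutions}\label{sec:calm}

The gain or loss of the state is measured by
\[
\beta_\veps(W,w)=\veps\log\|U^W(T,0)D(w)\varphi\|\ ,\qquad |\beta_\veps(W,w)|\le[W]_0\ .
\]

\begin{Def}[Calmness]
A pair $(W,w)\in\cW\times\R^{2n}$ is \emph{calm} with rate $c$ if the following two conditions hold.
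\begin{itemize}
\item[(C1)] There are $R,K>0$, a real linear form $\ell$ and numbers $\delta_\veps\to0$ such that, for all $W'\in\cW$ and $v\in\R^{2n}$,
\[
\beta_\veps(W',w+v)\le c+\delta_\veps+K[W'-W]_R+\ell(v)+K|v|^2\ .
\]
\item[(C2)] There is a sequence $(\veps_j,W^j,w^j)\to(0,W,w)$ with $\beta_{\veps_j}(W^j,w^j)\to c$.
\end{itemize}
\end{Def}

\subsection{Egorov estimates}

For an operator $G=\int D(\veps k)\,d\mu(k)$ we write $\|G\|_R=\int\ue^{R|k|}d|\mu|$. By \eqref{eq:weyl} these norms are submultiplicative.

\begin{lem}[Conjugation]\label{lem:egorov}
Let $W\in\cW$, $U=U^W$ and $R\ge0$.
\begin{itemize}
\item[(i)] If $s\le t$ and $\int_s^t\|W_\tau\|_{R+2}\,d\tau\le\frac12$, then $\|U(t,s)GU(s,t)\|_R\le2\|G\|_{R+1}$.
\item[(ii)] If $W$ is kicked, there is $R'$, independent of $\veps$ and $t$, with $\|U(0,t)GU(t,0)\|_R\le\|G\|_{R'}$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq:weyl},
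\begin{equation}\label{eq:comm}
[D(\veps k),D(\veps k')]=-2\ui\sin\left(\tfrac\veps2\omega(k,k')\right)D(\veps(k+k'))\ .
\end{equation}
For (i), expand $U(t,s)GU(s,t)$ in time ordered iterated commutators. In the term of order $j$, let $k_0$ be the frequency of $G$ and $k_1,\dots,k_j$ those of $W$, and put $\Sigma=|k_0|+\dots+|k_j|$. The factor $\veps^{-j}$ times the coefficients from \eqref{eq:comm} has modulus at most
\[
\Sigma^j\,|k_1|\cdots|k_j|\le j!\,\ue^{\Sigma}\,\ue^{|k_1|+\dots+|k_j|}\ .
\]
The total frequency has length at most $\Sigma$, and time ordering contributes $1/j!$. So this term has norm at most $2^{-j}\|G\|_{R+1}$.

For (ii), first let $[s,t]$ lie in one of the intervals of the definition. Translations within a Lagrangian subspace commute. Hence $U(t,s)=\ue^{-\ui\Theta/\veps}$ with $\Theta=\int_s^t\Op[W_\tau]d\tau$, and $\Theta$ commutes with $\Theta'=D(\veps k)\Theta D(-\veps k)$. We obtain
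\[
U(s,t)D(\veps k)U(t,s)=\ue^{\ui(\Theta-\Theta')/\veps}D(\veps k)\ ,\qquad \|\Theta-\Theta'\|_R\le\veps|k|\,[W]_{R+1}\ .
\]
Thus $\|U(s,t)GU(t,s)\|_R\le\|G\|_{R+[W]_{R+1}}$. Iterate over the finitely many intervals.
\end{proof}

\subsection{Translated symbols}

For a bounded measurable $\zeta:[0,T]\to\R^{2n}$ we put $W^\zeta_t=W_t(\cdot+\zeta_t)$. Note that $\|W^\zeta_t\|_R=\|W_t\|_R$.

\begin{prop}[Density of calm pairs]\label{prop:dense}
Let $(W,w)\in\cW\times\R^{2n}$ and $R\ge1$. There is a real step function $\zeta$ with
\[
|\zeta_0|+\operatorname{Var}(\zeta)\le\frac{2[W]_0+1}{R}
\]
such that $(W^\zeta,w)$ is calm.
\end{prop}

\begin{proof}
Choose $0=t_0<\dots<t_J=T$ with $\int_{t_{j-1}}^{t_j}\|W_t\|_{R+2}\,dt\le\frac12$. For $\bfe=(\eta_0,\dots,\eta_J)$ with real entries define
\[
u^W_\veps(\bfe)=\veps\log\left\|D(\eta_J)U^W(t_J,t_{J-1})\cdots D(\eta_1)U^W(t_1,t_0)D(w+\eta_0)\varphi\right\|\ .
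\]
Let $\zeta(\bfe)$ be the step function equal to $\eta_0+\dots+\eta_{j-1}$ on $[t_{j-1},t_j[$. Real translations are unitary and commute up to phases, so \eqref{eq:shift} gives
\begin{equation}\label{eq:absorb}
u^W_\veps(\bfe)=\beta_\veps(W^{\zeta(\bfe)},w)\ ,\qquad u^W_\veps(\bfe+\bfe')=u_\veps^{W^{\zeta(\bfe)}}(\bfe')\ .
\end{equation}
The function
\[
u(\bfe)=\limsup_{\veps\to0,\ \bfe'\to\bfe}u^W_\veps(\bfe')
\]
is upper semicontinuous, and $|u|\le[W]_0$, whatever the number $J$. Let $\bfe^\circ$ maximise $u-P$, where
\[
P(\bfe)=P_0(\eta_0)+R\sum_{j=1}^J|\eta_j|\ ,\qquad P_0(v)=\sqrt{1+R^2|v|^2}-1\ .
\]
Comparison with $\bfe=0$ gives $P(\bfe^\circ)\le2[W]_0$. So $\zeta=\zeta(\bfe^\circ)$ satisfies the stated bound. Put $c=u(\bfe^\circ)$. Condition (C2) for $(W^\zeta,w)$ follows from \eqref{eq:absorb}.

Let $g(v)=P_0(\eta_0^\circ+v)-P_0(\eta_0^\circ)$. Then $g(v)\le\ell(v)+R^2|v|^2$ with $\ell$ the differential of $P_0$ at $\eta^\circ_0$. By maximality and \eqref{eq:absorb},
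\begin{equation}\label{eq:kicks}
u^{W^\zeta}_\veps(\bfe)\le c+\delta_\veps+g(\eta_0)+R\sum_{j=1}^J|\eta_j|\qquad\text{for all }\bfe\ ,
\end{equation}
with $\delta_\veps\to0$. Indeed, the left side is bounded and the right side tends to infinity with $\bfe$. A sequence violating \eqref{eq:kicks} by a fixed amount would thus have a limit point, and this would contradict maximality.

Now let $W'\in\cW$. The Dyson series in $W'-W^\zeta$ and Lemma~\ref{lem:egorov}(i) give
\[
U^{W'}(t_j,t_{j-1})=G_j\,U^{W^\zeta}(t_j,t_{j-1})\ ,\qquad \|G_j\|_R\le\exp\left(\frac2\veps\int_{t_{j-1}}^{t_j}\|W'_t-W^\zeta_t\|_{R+1}\,dt\right).
\]
Write each $G_j$ as a superposition of translations $D(\veps k_j)$, and apply \eqref{eq:kicks} with $\eta_0=v$ and $\eta_j=\veps k_j$. The result is
\[
\beta_\veps(W',w+v)\le c+\delta_\veps+g(v)+2[W'-W^\zeta]_{R+1}\ ,
\]
which proves (C1).
\end{proof}

\subsection{Kicked symbols}

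We use the following theorem of Calder\'on--Zygmund type \cite[\S4]{ABC14}. If the Laplacian of $u\in L^1_{\rm loc}(\R^d)$ is a Radon measure, then for almost every $x_0$ there is a quadratic polynomial $P$ such that the mean of $|u-P|$ over the ball $B(x_0,r)$ is $o(r^2)$.

If $u$ is subharmonic, then $P(x_0)=u(x_0)$, and the mean value inequality on $B(x,|x-x_0|)$ gives $u(x)\le P(x)+O(|x-x_0|^2)$. So at almost every point a subharmonic function is touched from above by a paraboloid.

\begin{prop}[Calm centres]\label{prop:kicked}
If $W$ is kicked, then $(W,w)$ is calm for almost every $w\in\R^{2n}$.
\end{prop}

\begin{proof}
Let $u(w)=\limsup\beta_\veps(W,w')$ as $\veps\to0$ and $w'\to w$. The map $\Pi:\bar L_0\to\R^{2n}$ is a real linear bijection. By \eqref{eq:L0},
\[
\beta_\veps(W,\Pi\eta)-\tfrac12\Im\omega(\Pi\eta,\eta)=\veps\log\|U^W(T,0)D(\eta)\varphi\|\ ,
\]
and the right side is plurisubharmonic in $\eta\in\bar L_0$. Hence $u\circ\Pi$ is subharmonic on $\bar L_0$ up to a quadratic form. Since $u$ is bounded, for almost every $w$ there are $\ell$ and $K\ge2[W]_0$ such that
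\[
u(w+v)\le c+g(v)\ ,\qquad c=u(w)\ ,\qquad g(v)=\min\{\ell(v)+K|v|^2,K\}\ .
\]
Condition (C2) is the definition of $c$. By compactness, $\beta_\veps(W,w+v)\le c+\delta_\veps+g(v)$ for all $v$, with $\delta_\veps\to0$.

Let $R$ be a Lipschitz constant of $g$. The Dyson series and Lemma~\ref{lem:egorov}(ii) give $U^{W'}(T,0)=U^W(T,0)G$ with $\|G\|_R\le\ue^{[W'-W]_{R'}/\veps}$. Write $G$ as a superposition of translations $D(\veps k)$ and use $g(v+\veps k)\le g(v)+\veps R|k|$. We obtain
\[
\beta_\veps(W',w+v)\le c+\delta_\veps+g(v)+[W'-W]_{R'}\ .\qedhere
\]
\end{proof}

\section{Time evolution}\label{sec:time}

We probe the evolution by interrupting it at time $s$ with a complex translation. For given $(W,w)$ and a trajectory $z$ of $W$, put
\[
X_s(\xi)=U(T,s)E(\xi)\psi(s)\ ,\qquad Y_s(\xi)=\ue^{\frac{\ui}{h}\omega(\xi,z_s)}X_s(\xi)\ ,\qquad \tY_s(\xi)=Y_s(S_s\xi)\ .
\]
These are entire functions of $\xi$ with values in $L^2$, and all three equal $\psi(T)$ at $\xi=0$. The trajectory need only exist up to time $s$. We shall estimate $\tY_s$ on the tube
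\[
\cT_s=\{\xi\in\C^{2n};\ |\Im S_s\xi|\le1/h\}\ .
\]

\subsection{Transport}

For quadratic Hamiltonians $\tY_s$ would be independent of $s$. The first lemma measures the defect.

\begin{lem}[Transport defect]\label{lem:defect}
Let $|z_s|\le R$, $\eta=S_s\xi$, $h|\eta|\le1$ and $\lambda\ge|\eta|$, $\lambda>0$. Suppose that
\[
\|Y_s(\eta+u+hk)\|\le N\ue^{\kappa|k|}\qquad\text{for all }k\in\R^{2n}\text{ and all }u\in\C^{2n}\text{ with }|u|\le1/\lambda\ .
\]
Then $\|\partial_s\tY_s(\xi)\|\le2h|\eta|\lambda^2N\,\|W_s\|_{R+\kappa+4}$.
\end{lem}

\begin{proof}
The commutator formula \eqref{eq:comm}, which extends to complex arguments, gives
\[
\partial_sX_s(\eta)=\frac2{h^2}\int\sin\left(\tfrac h2\omega(k,\eta)\right)X_s(\eta+hk)\,d\mu_s(k)\ .
\]
In terms of $d\tilde\mu_s(k)=\ue^{-\ui\omega(k,z_s)}d\mu_s(k)$, the classical equations read
\[
\dot z_s=-\ui\int k\,d\tilde\mu_s(k)\ ,\qquad \dot S_s\xi=-\int k\,\omega(k,\eta)\,d\tilde\mu_s(k)\ .
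\]
With the abbreviation $\vartheta=h\,\omega(k,\eta)$ we find
\[
\partial_s\tY_s(\xi)=\frac1{h^2}\int\Big(\big(2\sin\tfrac\vartheta2-\vartheta\big)Y_s(\eta+hk)+\vartheta\big(Y_s(\eta+hk)-Y_s(\eta)-hk\cdot\nabla Y_s(\eta)\big)\Big)\,d\tilde\mu_s(k)\ .
\]
We have $|\vartheta|\le h|k||\eta|\le|k|$ and $|2\sin\frac\vartheta2-\vartheta|\le|\vartheta|^3\ue^{|\vartheta|}$. By Cauchy's estimate, the Taylor remainder of $Y_s$ has norm at most $h^2|k|^2\lambda^2N\ue^{\kappa|k|}$. The claim follows from $|k|^3\le\ue^{3|k|}$.
\end{proof}

The next lemma propagates Gaussian bounds in a ball of radius $r/h$, provided a bound outside this ball is known at all times.

\begin{lem}[Weighted estimate]\label{lem:weight}
For $R,B,\Lambda\ge1$ there are $K_*,\rho>0$ with the following property. Suppose that $|z_s|\le R$ and $\|S_s^{\pm1}\|\le B$ on a compact interval $I$. Let $C\ge1$ and $h\le r\le\min\{\Lambda/C,1/(2B)\}$. Let $Q:\C^{2n}\to\R$ satisfy
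\[
Q(0)=0\ ,\qquad |Q(\xi)-Q(\xi')|\le C(|\xi|+|\xi'|)\,|\xi-\xi'|\ .
\]
Assume that $\gamma:=K_*C^2r\int_I\|W_s\|_\rho\,ds\le C$, and that
\begin{itemize}
\item[(i)] $\|\tY_{s_0}(\xi)\|\le N\ue^{Q(\xi)}$ for $|\xi|\le r/h$, where $s_0$ is one of the endpoints of $I$;
\item[(ii)] $\|\tY_s(\xi)\|\le N\exp\min\{Q(\xi),\Lambda|\xi|/h\}$ for all $s\in I$ and $\xi\in\cT_s$ with $|\xi|\ge r/h$.
\end{itemize}
Then $\|\tY_s(\xi)\|\le2N\,\ue^{Q(\xi)+\gamma(1+|\xi|^2)}$ for all $s\in I$ and $\xi\in\cT_s$.
\end{lem}

\begin{proof}
Put $\kappa=14B^3\Lambda$, $\rho=R+\kappa+4$ and $K_*=8\ue^4B^3$. We treat the left endpoint; the right one is symmetric. Define
\[
g_s(\xi)=Q(\xi)+K_*C^2r\,(1+|\xi|^2)\int_{s_0}^s\|W_t\|_\rho\,dt\ .
\]
Let $N_*$ be the larger of $N$ and the supremum of $\|\tY_s(\xi)\|\ue^{-g_s(\xi)}$ over $s\in I$ and $\xi\in\cT_s$. It is finite by (ii).

Fix $|\xi|\le r/h$ and let $\lambda=BC(1+|\xi|)$. For real $k$ and $|u|\le1/\lambda$, the point $\xi'=\xi+S_s^{-1}(u+hk)$ lies in $\cT_s$. We claim that
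\begin{equation}\label{eq:claim}
\|\tY_s(\xi')\|\le\ue^4N_*\,\ue^{g_s(\xi)}\,\ue^{\kappa|k|}\ .
\end{equation}
Suppose first that $h^2|k|\le3B\Lambda/C$. Since $\gamma\le C$, $Ch|\xi|\le\Lambda$ and $Ch\le\Lambda$, we have
\[
g_s(\xi')-g_s(\xi)\le2C\left(2|\xi|+1+Bh|k|\right)\left(\frac1{C(1+|\xi|)}+Bh|k|\right)\le4+\kappa|k|\ ,
\]
and \eqref{eq:claim} follows. Otherwise $h^2|k|>3Br$. Then $r/h\le|\xi'|\le2Bh|k|$, so (ii) gives $\|\tY_s(\xi')\|\le N\ue^{2B\Lambda|k|}$. Also $g_s(\xi)\ge-Cr^2/h^2\ge-\Lambda|k|$, and \eqref{eq:claim} follows again.

Lemma~\ref{lem:defect} now yields
\[
\|\partial_s\tY_s(\xi)\|\le4\ue^4B^3C^2r\,(1+|\xi|^2)\,\|W_s\|_\rho\,N_*\ue^{g_s(\xi)}=\tfrac12N_*\,\partial_s\ue^{g_s(\xi)}\ .
\]
Integrating and using (i), we get $\|\tY_s(\xi)\|\le(N+\frac12N_*)\ue^{g_s(\xi)}$. By (ii) this holds on all of $\cT_s$. Hence $N_*\le2N$.
\end{proof}

\subsection{Selection of the trajectory}

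From here until the end of Section~\ref{sec:coherent}, $(W^\circ,w^\circ)$ is a calm pair with rate $c$. We write $(W,w)$ for nearby data, and $z$ for a trajectory of $W$ that starts near the point $z_0^\circ$ defined in the next lemma. The symbol $o(1)$ denotes a quantity that tends to zero as
\[
(\veps,W,w,z_0)\to(0,W^\circ,w^\circ,z^\circ_0)\ ,
\]
uniformly in time and in the argument of $X_s$ or $Y_s$. Constants are uniform on a neighbourhood of $(W^\circ,w^\circ)$, which will be shrunk finitely many times.

\begin{lem}[First bounds]\label{lem:first}
There are $z_0^\circ\in w^\circ+L_0$, a constant $R_0\ge|z_0^\circ|$ and a real quadratic form $Q_0$ on $\C^{2n}$ such that
\begin{align}
\veps\log\|Y_0(\eta/h)\|&\le c+o(1)+Q_0(\eta)&&\text{for }|\eta|\le1\ ,\label{eq:quad0}\\
\veps\log\|X_s(\eta/h)\|&\le c+o(1)+R_0|\eta|&&\text{for }|\Im\eta|\le1,\ 0\le s\le T\ .\label{eq:lin}
\end{align}
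Moreover, $Q_0(\eta+l)=Q_0(\eta)-\frac12\Im\omega(\eta,l)$ for all $l\in L_0$.
\end{lem}

\begin{proof}
Write $\eta=v+l$ with $v=\Pi\eta$. By \eqref{eq:weyl} and \eqref{eq:L0}, for every $W'$,
\begin{equation}\label{eq:initial}
\veps\log\|U^{W'}(T,0)D(\eta)D(w)\varphi\|=\beta_\veps(W',w+v)+\Im\omega(l,w)-\tfrac12\Im\omega(v,l)\ .
\end{equation}
The map $\Im:L_0\to\R^{2n}$ is bijective. So the linear form in (C1) can be written as $\ell(v)=\omega(v,\Im l_0)$ with $l_0\in L_0$. For $z_0^\circ=w^\circ+l_0$ we have $\Im\omega(\eta,z_0^\circ)=\Im\omega(l,w^\circ)+\ell(v)$. Now (C1) and \eqref{eq:initial} give \eqref{eq:quad0} with
\[
Q_0(\eta)=K|\Pi\eta|^2-\tfrac12\Im\omega(\Pi\eta,\eta)\ .
\]

By \eqref{eq:shift}, $X_s(\eta/h)=U^{W'}(T,0)D(\eta)D(w)\varphi$, where $W'_t=W_t(\cdot-\eta)$ for $t\le s$ and $W'_t=W_t$ for $t>s$. For $|\eta|\le1$, the bound \eqref{eq:lin} follows from \eqref{eq:initial}, (C1) and \eqref{eq:shiftnorm}. For $|\eta|\ge1$ and $|\Im\eta|\le1$, we use $\|U^{W'}(T,0)\|\le\ue^{[W]_1/\veps}$ and the estimate $\veps\log\|D(\eta)D(w)\varphi\|=O(|\eta|)$, which follows from \eqref{eq:real}. It remains to enlarge $R_0$.
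\end{proof}

\begin{prop}[The trajectory]\label{prop:traj}
The trajectory $z^\circ$ of $W^\circ$ starting at $z_0^\circ$ exists on $[0,T]$. Its endpoint $z_T^\circ$ is real, and $S^\circ_TL_0\cap\R^{2n}=\{0\}$. There are $C_0,\Lambda_0\ge1$ such that
\begin{equation}\label{eq:coarse}
\|\tY_s(\xi)\|\le\ue^{(c+o(1))/\veps}\exp\min\{C_0|\xi|^2,\Lambda_0|\xi|/h\}\ ,\qquad 0\le s\le T,\ \xi\in\cT_s\ .
\end{equation}
\end{prop}

\begin{proof}
\emph{Localisation.} Suppose that $z^\circ$ exists on $[0,s_1]$ and satisfies $|z^\circ_s|\le R_0+1$ there. Nearby trajectories then satisfy $|z_s|\le R:=R_0+2$ and $\|S_s^{\pm1}\|\le B:=\exp([W^\circ]_{R+2}+1)$. By \eqref{eq:lin},
\[
\|\tY_s(\xi)\|\le N\ue^{\Lambda_0|\xi|/h}\quad\text{on }\cT_s\ ,\qquad N=\ue^{(c+o(1))/\veps}\ ,\qquad\Lambda_0=2BR\ .
\]
Take $\Lambda=\Lambda_0$ in Lemma~\ref{lem:weight}. Divide $[0,s_1]$ into a bounded number of intervals $I$ with $\int_I\|W_s\|_\rho\,ds\le1/(K_*\Lambda_0)$.

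Suppose that $\|\tY_s(\xi)\|\le N\ue^{C|\xi|^2}$ for $|\xi|\le\Lambda_0/(Ch)$ at the left end of such an interval, with $C\ge2B\Lambda_0$. By \eqref{eq:quad0} this is true for the first interval if $C$ is large. Lemma~\ref{lem:weight} applies with $Q(\xi)=C|\xi|^2$ and $r=\Lambda_0/C$, because then $\gamma\le C$ and (ii) is the linear bound above. It gives the Gaussian bound on $\cT_s$ for all $s\in I$, with $(N,C)$ replaced by $(2\ue^CN,2C)$. Iteration proves \eqref{eq:coarse} on $[0,s_1]$.

\emph{Boundedness.} Together with \eqref{eq:lin}, this shows for $|\eta|\le1$ that
\begin{equation}\label{eq:two}
\veps\log\|X_{s_1}(\eta/h)\|\le c+o(1)+\min\left\{R_0|\eta|,\ \Im\omega(\eta,z^\circ_{s_1})+B^2C_0|\eta|^2\right\}.
\end{equation}
The left side is plurisubharmonic in $\eta$. Along the sequence in (C2), its value at $\eta=0$ tends to $c$. So the minimum in \eqref{eq:two} has non-negative mean over every circle $\theta\mapsto\ue^{\ui\theta}\eta$. Choose $\eta$ with $\omega(\eta,z^\circ_{s_1})=|\eta||z^\circ_{s_1}|$ and let $|\eta|\to0$. We obtain
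\[
\int_0^{2\pi}\min\{R_0,|z^\circ_{s_1}|\sin\theta\}\,d\theta\ge0\ ,
\]
which means $|z^\circ_{s_1}|\le R_0$. Thus $|z^\circ_s|$ never reaches $R_0+1$. The trajectory exists on $[0,T]$, and \eqref{eq:coarse} holds there.

\emph{Real endpoint.} For real $\eta$ we have $\|X_T(\eta/h)\|=\|\psi(T)\|$. So \eqref{eq:two} and (C2) give $0\le\omega(\eta,\Im z_T^\circ)+B^2C_0|\eta|^2$ for all small real $\eta$. Hence $\Im z^\circ_T=0$.

\emph{Transversality.} Apply Lemma~\ref{lem:weight} on $[0,T]$ with $\Lambda=\Lambda_0$, a small $r$, and
\[
Q(\xi)=Q_0(\xi)+C'\left(|\xi|-\tfrac r{2h}\right)_+^2\ .
\]
Here $C'$ is chosen, independently of $r$, so that $Q(\xi)\ge C_0|\xi|^2$ for $|\xi|\ge r/h$. The hypotheses hold by \eqref{eq:quad0} and \eqref{eq:coarse}. The constant $C$ does not depend on $r$, so $\gamma=O(r)$. For $|\eta|\le r/4$ we get
\begin{equation}\label{eq:sharp}
\veps\log\|X_T(S_T^\circ\eta/h)\|\le c+o(1)+\Im\omega(S_T^\circ\eta,z_T^\circ)+Q_0(\eta)+O(r)|\eta|^2\ .
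\end{equation}
Suppose that $a=S_T^\circ l$ is real for some non-zero $l\in L_0$. Choose a real $v$ with $\omega(a,v)=1$, and let $\eta_t=(S_T^\circ)^{-1}(\ui v)+tl$ for $t\in\R$. Then $\omega(\eta_0,l)=-\ui$, so $Q_0(\eta_t)=Q_0(\eta_0)+t/2$. For real $\lambda$, \eqref{eq:real} and \eqref{eq:CS} give
\[
\|\psi(T)\|^2\le\ue^{\lambda^2t/\veps}\,\|X_T(\lambda S_T^\circ\eta_t/h)\|\,\|X_T(-\lambda S_T^\circ\eta_t/h)\|\ .
\]
Fix a small $\lambda>0$, insert \eqref{eq:sharp}, and pass to the limit along the sequence in (C2). The linear terms cancel, and we are left with
\[
0\le t+Q_0(\eta_0)+O(r)|\eta_t|^2\ .
\]
Letting first $r\to0$ and then $t\to-\infty$ gives a contradiction.
\end{proof}

By transversality, the real linear map $L_0\to\R^{2n}$, $l\mapsto\Im S_T^\circ l$, is bijective. The implicit function theorem therefore provides, for each $(W,w)$ near $(W^\circ,w^\circ)$, a unique trajectory near $z^\circ$ with
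\[
z_0\in w+L_0\ ,\qquad z_T\in\R^{2n}\ .
\]
It depends continuously on $(W,w)$, and is of class $C^1$ along line segments. From now on $z$ is this trajectory. For a uniform constant $B_1\ge1$, every $\xi\in\C^{2n}$ splits as
\begin{equation}\label{eq:split}
\xi=\xi'+l\ ,\qquad S_T\xi'\in\R^{2n}\ ,\quad l\in L_0\ ,\quad |\xi'|,|l|\le B_1|\xi|\ .
\end{equation}

\subsection{Gaussian moments}

The bound \eqref{eq:coarse} loses a factor $\ue^{o(1)/\veps}$ and refers to the rate $c$. We now replace it by a bound relative to $\|\psi(T)\|$ itself. The argument runs from time $T$ back to time $0$ and forward again, and uses a symmetry at each end.

\begin{prop}[Relative bound]\label{prop:moments}
There are $\delta,K>0$ and a convex neighbourhood $\cU$ of $(W^\circ,w^\circ)$ such that, for $(W,w)\in\cU$ and all small $\veps$,
\[
\|Y_s(\eta)\|\le K\left(\|\psi(T)\|+\ue^{(c-\delta)/\veps}\right)\exp\left(K\min\{|\eta|^2,|\eta|/h\}\right)
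\]
whenever $0\le s\le T$ and $|\Im\eta|\le1/h$.
\end{prop}

\begin{proof}
Put $C_1=2C_0+B^2$, $C_2=(C_1+2)B_1^2$ and $C_3=(C_2+1)B^2$. Consider the weights
\[
Q_1(\xi)=2C_3|\Im S_T\xi|^2+C_1|\xi|^2\ ,\qquad Q_2(\xi)=C_2|\xi|^2\ .
\]
Both are at least $2C_0|\xi|^2$. Fix $r\le\min\{1/B_1,\Lambda_0/C_0\}$ so small that the parameter restrictions of Lemma~\ref{lem:weight} hold for both weights, with $I=[0,T]$, $\Lambda=2\Lambda_0$ and $\gamma\le1$. Let $\delta=C_0r^2/2$ and $\nu=\ue^{(c-\delta)/\veps}$. Take $\cU$ and $\veps$ so small that the term $o(1)$ in \eqref{eq:coarse} is at most $\delta$. For $|\xi|\ge r/h$ the minimum in \eqref{eq:coarse} is at least $2\delta/\veps$. Therefore
\begin{equation}\label{eq:outside}
\|\tY_s(\xi)\|\le\nu\exp\min\{2C_0|\xi|^2,2\Lambda_0|\xi|/h\}\ ,\qquad\xi\in\cT_s,\ |\xi|\ge r/h\ .
\end{equation}
So hypothesis (ii) holds for both weights and every $N\ge\nu$.

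For real $v$ let $f(v)=\|E(\ui v)D(-z_T)\psi(T)\|$. Since $z_T$ is real, $f(0)=\|\psi(T)\|$, and \eqref{eq:real} gives $\|Y_T(a+\ui v)\|=\ue^{-\omega(a,v)/2}f(v)$ for real $a$. Define
\[
N=\max\Big\{\nu,\ \sup_{|v|\le1/h}f(v)\,\ue^{-2C_3|v|^2}\Big\}\ .
\]
Then $\|\tY_T(\xi)\|\le N\ue^{Q_1(\xi)}$ for $|\xi|\le r/h$. Lemma~\ref{lem:weight}, applied backwards in time, gives
\[
\|\tY_0(\xi)\|\le6N\,\ue^{Q_1(\xi)+|\xi|^2}\ ,\qquad\xi\in\cT_0\ .
\]

At time $0$, the vector $Y_0(\xi)$ is a fixed multiple of $U(T,0)D(z_0)E(\xi)\varphi$. By \eqref{eq:L0}, the splitting \eqref{eq:split} thus gives $\tY_0(\xi)=\ue^{\frac\ui2\omega(\xi',l)}\tY_0(\xi')$. The large term of $Q_1$ vanishes at $\xi'$. Hence
\[
\|\tY_0(\xi)\|\le6N\,\ue^{C_2|\xi|^2}\ ,\qquad|\xi|\le r/h\ .
\]
Lemma~\ref{lem:weight}, applied forwards with $Q_2$, gives
\begin{equation}\label{eq:inside}
\|\tY_s(\xi)\|\le36N\,\ue^{(C_2+1)|\xi|^2}\ ,\qquad0\le s\le T,\ \xi\in\cT_s\ .
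\end{equation}
In particular $f(v)\le36N\ue^{C_3|v|^2}$ for $|v|\le1/h$. The exponent is half of the one we started from.

For $|v|\le1/(2h)$, the second inequality in \eqref{eq:CS} now yields
\[
f(v)\le\sqrt{f(0)f(2v)}\le6\sqrt{f(0)N}\,\ue^{2C_3|v|^2}\ .
\]
For $1/(2h)\le|v|\le1/h$ and small $h$, we have $f(v)\ue^{-2C_3|v|^2}\le N/2$. It follows that $N\le\max\{\nu,36\|\psi(T)\|\}$. Combine this with \eqref{eq:outside} and \eqref{eq:inside}.
\end{proof}

If $|\zeta|\le K_1+h|k|$, then $\min\{|\zeta|^2,|\zeta|/h\}\le4K_1^2+2|k|$. So Proposition~\ref{prop:moments} and Cauchy's estimates imply, for every $j\ge0$, for $\eta$ in any fixed bounded set and for all real $k$,
\begin{equation}\label{eq:derivs}
\|\nabla^jY_s(\eta+hk)\|\le K_j\left(\|\psi(T)\|+\ue^{(c-\delta)/\veps}\right)\ue^{2K|k|}\ .
\end{equation}

\subsection{Coherent state propagation}\label{sec:coherent}

\begin{thm}[Calm evolutions are classical]\label{thm:calm}
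If $(W^\circ,w^\circ)$ is calm, then the evolution generated by $W$ is classical at $(T,w)$ for all $(W,w)$ in a neighbourhood of $(W^\circ,w^\circ)$.
\end{thm}

\begin{proof}
We study $\chi_h=\tU(T,0)\varphi$ as a function of $h$. By \eqref{eq:sigma},
\begin{equation}\label{eq:chi}
\|\psi(T)\|=\ue^{-\Im\sigma/\veps}\|\chi_h\|\ ,\qquad \tU(T,s)E(\eta)\tU(s,0)\varphi=\ue^{-\ui\sigma/\veps}D(-z_T)Y_s(\eta)\ .
\end{equation}

\emph{A differential inequality.} Taylor's formula turns \eqref{eq:Gamma} into
\[
\Gamma_s=\int\!\!\int_0^1(1-\theta)\,\big((k\cdot\nabla)^2E\big)(\theta hk)\,d\theta\,d\tilde\mu_s(k)\ .
\]
Let $\partial$ denote either $\partial_h$ or the derivative $\partial_\lambda$ along a line segment $\lambda\mapsto(W^\lambda,w^\lambda)$ in $\cU$. The operators $\tU(t,s)$ act continuously on $\cD$, locally uniformly in $h>0$ and $\lambda$. The same holds for $\Gamma_s$ and $\partial\Gamma_s$, with bounds that are integrable in $s$. Since $\varphi$ depends on neither parameter, Duhamel's formula gives
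\[
\partial\chi_h=-\ui\int_0^T\tU(T,s)\,(\partial\Gamma_s)\,\tU(s,0)\varphi\,ds\ .
\]
In $\partial_h\Gamma_s$, the factor $(k\cdot\nabla)^2E$ is replaced by $\theta(k\cdot\nabla)^3E$. In $\partial_\lambda\Gamma_s$, the measure $\tilde\mu_s$ is replaced by $\partial_\lambda\tilde\mu_s$, which again has all exponential moments. No negative power of $h$ occurs. After shrinking $\cU$, \eqref{eq:derivs} and \eqref{eq:chi} therefore give
\begin{equation}\label{eq:ode}
\|\partial\chi_h\|\le K\left(\|\chi_h\|+\ue^{(c-\delta+\Im\sigma)/h^2}\right),\qquad0<h\le h_0\ .
\end{equation}
For $\partial=\partial_h$ the constant is uniform on $\cU$. For $\partial=\partial_\lambda$ it may depend on the segment.

\emph{Existence of the limit.} The vectors $\chi_{h_0}$ are bounded on $\cU$. Gronwall's inequality, starting from $h_0$, gives
\[
\|\psi(T)\|\le K\left(\ue^{-\Im\sigma/\veps}+\ue^{(c-\delta)/\veps}\right).
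\]
Since $\sigma$ is continuous on $\cU$, condition (C2) forces $-\Im\sigma^\circ\ge c$. After shrinking $\cU$ once more, we have $c-\delta+\Im\sigma\le-\delta/2$. Then \eqref{eq:ode} shows that $\chi_h$ and $\partial_h\chi_h$ are bounded. So
\[
\chi_h=\chi_0+O(h)\qquad\text{for some }\chi_0\in L^2\ .
\]

\emph{The limit is not zero.} If $\chi_0=0$ at some point of $\cU$, then Gronwall's inequality, starting from $h=0$, gives $\|\psi(T)\|\le K\ue^{(c-\delta)/\veps}$ at that point, with a uniform constant. By (C2) this is impossible at $(W^j,w^j)$ for large $j$. So $\chi_0\ne0$ somewhere in $\cU$. Now integrate \eqref{eq:ode} along a segment and let $h\to0$. The norms of $\chi_0$ at the two ends differ by at most a factor $\ue^K$. Hence $\chi_0\ne0$ everywhere in $\cU$.

\emph{Identification of the limit.} By Lemma~\ref{lem:defect} and \eqref{eq:derivs}, we have $\|\tY_T(\xi)-\tY_0(\xi)\|=O(h\,\ue^{-\Im\sigma/\veps})$ for bounded $\xi$. In view of \eqref{eq:chi}, this reads
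\[
\tU(T,0)E(\xi)\varphi=E(S_T\xi)\chi_h+O(h)\ .
\]
Split $\xi$ as in \eqref{eq:split}, and apply this to $\xi'$. Since $E(S_T\xi')$ is unitary, \eqref{eq:L0} gives
\begin{equation}\label{eq:gen}
\tU(T,0)E(\xi)\varphi=\Xi(\xi)+O(h)\ ,\qquad\Xi(\xi):=\ue^{\frac\ui2\omega(\xi',l)}E(S_T\xi')\chi_0\ ,
\end{equation}
uniformly for bounded $\xi$. As a locally uniform limit of entire functions, $\Xi$ is entire. It equals $E(S_T\xi)\chi_0$ whenever $S_T\xi$ is real. So $\chi_0\in\cD$, and $\Xi(\xi)=E(S_T\xi)\chi_0$ for all $\xi$.

For $l\in L_0$ we have $\Xi(l)=\chi_0$. Hence $A(l')\chi_0=0$ for all $l'\in S_TL_0$, and
\[
\tfrac1{2\ui}\,\omega(\bar l',l')\,\|\chi_0\|^2=\|A^\dagger(l')\chi_0\|^2\ge0\ .
\]
If this vanished for some $l'\ne0$, then $\chi_0$ would be annihilated by $A(\Re l')$ and $A(\Im l')$. That is impossible, because a non-zero real linear form in $\hat y$ has no eigenvectors. Thus $S_TL_0$ is positive, and $\chi_0=m\,\varphi_0(S_TZ_0)$ with $m\ne0$.

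Finally take $\xi=\bar Z_0b/\sqrt2$ with $b\in\C^n$. Then
\[
E(\xi)=\ue^{b\cdot A^\dagger(Z_0)}\ ,\qquad E(S_T\xi)=\ue^{b\cdot A^\dagger(\bar S_TZ_0)}\ .
\]
Comparing Taylor coefficients in \eqref{eq:gen}, by Cauchy's estimates, proves \eqref{eq:classical}.
\end{proof}

\subsection{Driven and kicked systems}\label{sec:main}

We return to general admissible Hamiltonians $\ham=\ham^0+W$.

\begin{thm}[Classical limit for driven systems]\label{thm:main}
Let $\ham$ be admissible on every bounded time interval. Let $\cO$ be the interior of the set of those
\[
(F,T,w)\in L^1([0,\infty[;\R^{2n})\times{]0,\infty[}\times\R^{2n}
\]
for which the evolution generated by $\ham_t(z)+F_t\cdot z$ is classical at $(T,w)$.
\begin{itemize}
\item[(i)] For every $(T,w)$, the set $\{F;\ (F,T,w)\in\cO\}$ is open and dense.
\item[(ii)] For every $F$ in a dense $G_\delta$ set, the set $\{(T,w);\ (F,T,w)\in\cO\}$ is open and dense.
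\end{itemize}
\end{thm}

\begin{proof}
Only density needs proof in (i). A given force can be absorbed into $\ham^0$, so it suffices to approximate $F=0$. We work on the interval $[0,T+1]$. By Appendix~\ref{app:int}, the evolution with force $F$ is classical at $(T',w')$, for $T'\le T+1$, if and only if the evolution generated by
\begin{equation}\label{eq:cutoff}
\mathbf 1_{[0,T']}(t)\,W^{\rm int}_t(\cdot+\zeta^F_t)\ ,\qquad\zeta^F_t=\int_0^t(\Phi_s')^{-1}\Omega F_s\,ds\ ,
\end{equation}
is classical at $(T+1,w')$. As an element of $\cW$, this symbol depends continuously on $(F,T')$.

Apply Proposition~\ref{prop:dense} to $\mathbf 1_{[0,T]}W^{\rm int}$ and $w$, with $R$ large, and then Theorem~\ref{thm:calm} to the resulting calm pair. Replace the jumps of $\zeta$, including its initial value, by steep linear ramps. The new function is of the form $\zeta^F$ with $\|F\|_{L^1}=O(1/R)$. By dominated convergence, the symbol \eqref{eq:cutoff} with $T'=T$ tends to the calm symbol as the ramps get steeper. Hence $(F,T,w)\in\cO$ for steep enough ramps.

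Part (ii) follows from (i) and Baire's theorem, applied to a countable dense set of pairs $(T,w)$.
\end{proof}

\begin{thm}[Classical limit for kicked systems]\label{thm:kicked}
If $\ham$ is kicked on $[0,T]$, then the evolution is classical at $(T,w)$ for all $w$ in an open subset of $\R^{2n}$ whose complement has measure zero.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:kicked} and Theorem~\ref{thm:calm} to $W^{\rm int}$.
\end{proof}

\subsection{Excited state propagation}

Formula \eqref{eq:classical} describes wavepackets placed at the complex point $z_0$. For wavepackets placed at the real point $w$, the activation of lower states found in \cite{LST18} becomes the leading effect.

\begin{cor}[Collapse to the coherent state]
Let the evolution be classical at $(T,w)$, and write $z_0=w+Z_0b$ with $b\in\C^n$. Then, for all $\alpha\in\N_0^n$,
\[
U(T,0)D(w)\varphi_\alpha=m\left(\frac2\veps\right)^{|\alpha|/2}\ue^{\ui\sigma/\veps}\,D(z_T)\left(\frac{b^\alpha}{\sqrt{\alpha!}}\,\varphi_0(S_TZ_0)+O(\sqrt\veps)\right).
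\]
\end{cor}

\begin{proof}
By \eqref{eq:weyl} we have $D(w)=\ue^{\frac{\ui}{2\veps}\omega(z_0,w)}D(z_0)D(-Z_0b)$. The normalisation of $Z_0$ gives
\[
D(-Z_0b)\varphi_\alpha=\tfrac1{\sqrt{\alpha!}}\left(A^\dagger(Z_0)+\sqrt{2/\veps}\;b\right)^\alpha\varphi\ .
\]
Expand the power and apply \eqref{eq:classical} to each term.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Schr\"odinger operators}

Consider a complex potential $V\in\cA$ that is shaken along a real path,
\[
\Op[\ham_t]=-\tfrac{\veps^2}2\Delta+V(x+a_t)\ ,\qquad a\in C([0,T];\R^n)\ .
\]
The $\mathcal{PT}$-symmetric lattice $V(x)=\cos x+\ui\gamma\sin x$ is an example. Here $W^{\rm int}_t(z)=V(q+tp+a_t)$. Translating this symbol by $\zeta_t=(\zeta^p_t,\zeta^q_t)$ adds $\zeta^q_t+t\zeta^p_t$ to $a_t$. So the proof of Theorem~\ref{thm:main} shows that, for every $T$ and $w$, the evolution is classical for a set of paths $a$ that is open and dense in the uniform norm.

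Theorem~\ref{thm:kicked} applies to every power of the Floquet operator
\[
\exp\left(\tfrac{\ui\veps\tau}2\Delta\right)\exp\left(-\tfrac\ui\veps\tau V(x)\right),\qquad\tau\in\R\ ,
\]
with no restriction on the size of $\tau$ or $V$. This covers the Hermitian and non-Hermitian kicked rotors on the line, and the split-step discretisation of the Schr\"odinger equation.

\subsection{Tunnelling rates}

A purely absorbing or amplifying kick at the end of the evolution explores the exponentially small tails of the state. Let $\mathbb P_\veps$ be the probability measure on $\R^n$ with density $|\psi(T,x)|^2/\|\psi(T)\|^2$. It satisfies a \emph{large deviation principle} with rate $I:\R^n\to[0,\infty]$ if $I$ has compact sublevel sets and, for all Borel sets $B$,
\[
-\inf_{\operatorname{int}B}I\le\liminf_{\veps\to0}\veps\log\mathbb P_\veps(B)\le\limsup_{\veps\to0}\veps\log\mathbb P_\veps(B)\le-\inf_{\overline B}I\ .
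\]

\begin{cor}[Existence of tunnelling rates]
Let $\ham$ be admissible on $[0,T]$, real or complex.
\begin{itemize}
\item[(i)] For every $w$ and every $F$ in a dense $G_\delta$ subset of $L^1([0,T];\R^{2n})$, the measures $\mathbb P_\veps$ of the driven system satisfy a large deviation principle.
\item[(ii)] If $\ham$ is kicked, the same holds with $F=0$ for almost every $w$. Moreover, every $x$ with $I(x)<\infty$ is a limit of points $x_j$ such that $I(x_j)\to I(x)$ and
\[
I(x_j)=2\Im\left(\sigma+\tfrac12p_T\cdot q_T\right)+2\lim_{\veps\to0}\veps\log\|\psi(T)\|
\]
for a complex trajectory with $z_0\in w+L_0$ and $q_T=x_j$.
\end{itemize}
\end{cor}

\begin{proof}
The operators $\ue^{\pm x_j/\veps}$ are complex translations. So \eqref{eq:shift} gives $\|\ue^{\pm x_j/\veps}\psi(T)\|\le\ue^{K/\veps}$, while $\|\psi(T)\|\ge\ue^{-K/\veps}$. Hence the family $\mathbb P_\veps$ is exponentially tight. By Bryc's theorem \cite[Theorem~4.4.2]{DZ98}, it suffices to show that
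\[
\mathcal L(f)=\lim_{\veps\to0}\veps\log\int\ue^{f/\veps}\,d\mathbb P_\veps
\]
exists for every bounded continuous $f$. In that case $\mathcal L(f)=\sup(f-I)$. By exponential tightness, it is enough to consider the countably many real trigonometric polynomials $f$ with rational coefficients and frequencies. Indeed, these approximate every bounded continuous function boundedly and locally uniformly.

Extend the Hamiltonian by $\frac\ui2f(q)$ on $]T,T+1]$. This multiplies $\psi(T)$ by $\ue^{f/2\veps}$. A kicked Hamiltonian stays kicked, so Theorem~\ref{thm:kicked} gives all the limits for almost every $w$.

In the driven case, a force of $L^1$ norm less than $\delta$ on $]T,T+1]$ changes $f$ by at most $\delta\|\nabla f\|_\infty$, and adds a unitary factor. By Theorem~\ref{thm:main}, the upper and lower limits defining $\mathcal L(f)$ therefore differ by at most $2\delta\|\nabla f\|_\infty$ for an open dense set of forces on $[0,T]$. Baire's theorem gives (i).

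It remains to prove the formula in (ii). During the added kick, $q$ is constant and equal to a real point $x_f$. The normalised measures $\ue^{f/\veps}\mathbb P_\veps$ concentrate at $x_f$, so $x_f$ maximises $f-I$. The kick adds $\frac12\Im p_T\cdot x_f-\frac12f(x_f)$ to the imaginary part of the action, because the final momentum is real. Thus $I(x_f)=f(x_f)-\mathcal L(f)$ has the stated form.

Given $x$, choose $f_j\le1$ within $1/j$ of $-j\min\{|\cdot-x|,1\}$ on the compact set $\{I\le I(x)+3\}$. The points $x_j=x_{f_j}$ lie in this set and satisfy
\[
j\min\{|x_j-x|,1\}+I(x_j)\le I(x)+2/j\ .
\]
Since $I$ is non-negative and lower semicontinuous, $x_j\to x$ and $I(x_j)\to I(x)$.
\end{proof}

\subsection{An evolution that is not classical}

The last example shows that Theorem~\ref{thm:kicked} does not extend to all admissible Hamiltonians, even to time-independent ones. The mechanism is monodromy around a singularity of the complex flow, which is related to the singularity crossings observed in \cite{FJP23}.

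\begin{prop}[Failure without driving]\label{prop:counter}
Let $n=2$ and $\ham(z)=p_2+\ue^{\ui q_2}(\ue^{\ui p_1}+\ue^{\ui q_1})$. There is a non-empty open set of centres $w$ such that the evolution is not classical at $(2\pi,w)$.
\end{prop}

\begin{proof}
We have $W_t^{\rm int}=\ue^{\ui t}W^{\rm int}_0$, so the propagator of $W^{\rm int}$ over $[0,2\pi]$ is the identity. A classical evolution would therefore require a trajectory of $W^{\rm int}$ with $z_{2\pi}=w$ and $z_0\in w+L_0$.

Along any trajectory, $q_2$ and $\mathcal E=\ue^{\ui p_1}+\ue^{\ui q_1}$ are constant. In the complex time $\tau(t)=\int_0^t\ue^{\ui(s+q_2)}ds$, the variables $p_2$, $a=\ue^{-\ui q_1}$ and $b=\ue^{-\ui p_1}$ satisfy the linear equations
\[
\frac{dp_2}{d\tau}=-\ui\mathcal E\ ,\qquad\frac{da}{d\tau}=\mathcal Ea-1\ ,\qquad\frac{db}{d\tau}=1-\mathcal Eb\ .
\]
Since $\tau(2\pi)=0$, they return to their initial values. Hence $z_0-z_{2\pi}\in(2\pi\mathbb Z)^4$ for every trajectory on $[0,2\pi]$.

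One trajectory is $p_1=\frac\pi2-t$, $q_1=-\frac\pi2-t$, $p_2=q_2=0$, and for it this difference is not zero. By continuity, the same holds for the trajectory that ends at any $w$ close to its endpoint. Then $z_0-w$ is a non-zero real vector, so it does not lie in $L_0$.
\end{proof}

\appendix
\section{Interaction picture}\label{app:int}

Let $\Phi_t'$ be the linear part of the real affine flow $\Phi_t$ of $\ham^0_t$. The propagator of $\Op[\ham^0_t]$ is unitary, preserves $\cD$, and conjugates $\Op[W_t]$ exactly into $\Op[W_t^{\rm int}]$, see \cite{CR12}. Since $\Phi'_t$ and its inverse are bounded on $[0,T]$, we have $W^{\rm int}\in\cW$.

The trajectories of $\ham$ and $W^{\rm int}$ correspond to each other through
\[
z_t=\Phi_t(z_t^{\rm int})\ ,\qquad S_t=\Phi_t'S_t^{\rm int}\ .
\]
This preserves the initial point, the reality of the endpoint and the positivity of $S_TL_0$.

Let $M_t$ be the unitary propagator of the homogeneous quadratic part of $\ham_t^0$. In the variable $y$ it is independent of $h$, and $M_t^{-1}\hat yM_t=\Phi_t'\hat y$. The contribution of $\ham^0_t$ to \eqref{eq:Gamma} is exactly the generator of $M_t$. Conjugation by $M_t$ turns the contribution of $W_t$ into that of $W^{\rm int}_t$. Therefore
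\[
\tU(T,0)=M_T\,\tU^{\rm int}(T,0)\ .
\]
We also have $M_TA^\dagger(l)M_T^{-1}=A^\dagger(\Phi_T'l)$, and $M_T\varphi_0(Z)$ is a non-zero multiple of $\varphi_0(\Phi_T'Z)$ for every positive frame $Z$. So \eqref{eq:classical} holds for $\ham$ if and only if it holds for $W^{\rm int}$.

Finally, by variation of constants, adding $F_t\cdot z$ to $\ham^0_t$ replaces $\Phi_t(z)$ by $\Phi_t(z+\zeta^F_t)$, with $\zeta^F$ as in \eqref{eq:cutoff}. It thus replaces $W^{\rm int}_t$ by $W^{\rm int}_t(\cdot+\zeta^F_t)$.

\end{document}
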